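# Statistical Physics of Weak Bottlenecks in Traffic Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramps and stationary defects cut a plateau into the fundamental diagram of cellular automata for traffic. We bound the flow lost at a defect of small strength $\epsilon$ in the Nagel–Schreckenberg model with $v_{max}=1$ and any braking probability $0<p<1$, and in the continuous-time exclusion process. The loss is at most $\exp[-1/(\epsilon\ln^{k}(1/\epsilon))]$ for some constant $k$. Up to the logarithm, this is the form conjectured by Costin, Lebowitz, Speer and Troiani. The best earlier result, for continuous time, was that the loss is smaller than every power of $\epsilon$. We also treat finite rings at all densities, and show that a defect imitating a weak on-ramp needs a strength that vanishes at most logarithmically with the input rate.

## 1 Introduction

Bottlenecks are among the oldest problems in the theory of driven lattice gases. The review by Schadschneider [1], following [2], reports from simulations that ramps in the Nagel–Schreckenberg (NaSch) model [3] act like a stationary defect, i.e. a group of cells with an increased braking probability. Both produce phase separation and a plateau in the flow. The height of the plateau, and the relation between input rate and defect strength, are determined there only numerically.

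For $v_{max}=1$ the model is the totally asymmetric simple exclusion process (ASEP) with parallel update. Finding the plateau is then the slow bond problem of Janowsky and Lebowitz [4]. Three approaches to a defect of small strength $\epsilon$ can be distinguished.

*Simulations* of the continuous-time ASEP suggested that a sufficiently weak defect costs no flow at all [5]. For parallel update, Scoppola, Lancia and Mariani [6] conjectured a non-analytic loss, except in the solvable deterministic limit, where the loss is linear in $\epsilon$.

*Series expansions* led Costin, Lebowitz, Speer and Troiani [7] to conjecture a loss of order $e^{-c/\epsilon}$.

*Rigorous work* has used last passage percolation. For continuous time, Basu, Sidoravicius and Sly [8] proved that the loss is positive. Sarkar, Sly and Zhang [9] proved that it is $O(\epsilon^q)$ for every $q$. They expect their method to reach $\exp[-\ln^C(1/\epsilon)]$ for some $C>1$, and note that the conjectured order requires further ideas.

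Here we prove the conjectured upper bound up to a logarithmic factor in the exponent. From [9] we take the strategy of bounding the effect of the defect by induction over scales, using nearly optimal paths. That induction loses a large factor at every scale. Our new ingredient is an effective defect strength whose increase under a doubling of the scale is only of second order. To control it we use comparison with stationary profiles, as developed in [10,11].

## 2 Cellular automaton with a defect

For $v_{max}=1$ the NaSch rules, applied to all cars in parallel, are as follows.

*Step 1: Acceleration and deceleration.* A car gets velocity 1 if the next cell is empty, and 0 otherwise.

*Step 2: Randomization.* A car in cell $j$ is stopped with probability $p+\epsilon_j$.

*Step 3: Movement.* Cars with velocity 1 advance by one cell.

Here $0<p<1$, and the numbers $\epsilon_j\ge0$ vanish outside a finite set. The *strength* of the defect is $\epsilon=\sum_j\epsilon_j$. We treat at the same time the continuous-time ASEP, where a car leaves cell $j$ at rate $1-\epsilon_j$ if the next cell is empty.

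Without the defect, the fundamental diagram of the automaton is [12]
$$J_0(\rho)=\tfrac12\Big[1-\sqrt{p+(1-p)(1-2\rho)^2}\Big].\tag{1}$$
Its maximum is $J_{max}=(1-\sqrt p)/2$. In continuous time $J_0(\rho)=\rho(1-\rho)$ and $J_{max}=1/4$.

Let $J_\epsilon(L,N)$ be the stationary flow of $N$ cars on a ring of $L$ cells. Let the *capacity* $J_{cap}$ be the long-time flow on an infinite road on which initially exactly the cells $j\le0$ are occupied.

**Theorem.** *There are an absolute constant $k$ and a number $\epsilon_0>0$, depending only on $p$, with the following property. Let $0<\epsilon<\epsilon_0$ and*
$$\xi=\exp\frac1{\epsilon\ln^k(1/\epsilon)}.$$
*Then, for both dynamics, every defect of strength $\epsilon$ and all $0<N<L$,*
$$0\le J_0(L,N)-J_\epsilon(L,N)\le\frac{\epsilon\ln^k(1/\epsilon)}{\min(N,L-N,\xi)^{2/3}},\tag{2}$$
$$0\le J_{max}-J_{cap}\le\xi^{-2/3}.\tag{3}$$

### 2.1 Waiting times and paths

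Number the cars against the driving direction. The time at which car $n$ leaves cell $j$ satisfies
$$\mathcal T(j,n)=\max\{\mathcal T(j-1,n),\,\mathcal T(j+1,n-1)\}+\tau(j,n),\tag{4}$$
with independent waiting times $\tau$. Place $\tau(j,n)$ at the site $(j+n,n)$ of $\mathbb Z^2$. Then $\mathcal T$ is a maximum of sums along up-right paths, and cell 0 becomes the diagonal. Without the defect, the maximum across an $n\times n$ square has mean $n/J_{max}+o(n)$ [13].

Let $\nu_b$ be the law with weights $e^{-by}/Z(b)$, on $\{0,1,\dots\}$ for the automaton and on $[0,\infty)$ in continuous time. Write $m(b)$ for its mean. Without the defect we have $\tau=1+\omega$ or $\tau=\omega$, respectively, where $\omega\sim\nu_{2a}$ and $e^{-2a}=p$ or $2a=1$.

All paths between two given sites have the same length. In Secs. 3 and 4 we may therefore use the centred weights $\omega-m(a)$.

The *standard defect* of strength $\kappa$ raises the weight of each site $(t,t)$ by $\kappa(1+\omega(t,t))$. Sec. 5 reduces all defects to this one.

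For an interval $I$ of rows, let $\Gamma_I$ be the largest increase that the standard defect causes in the passage time from $(i,i)$ to $(j,j)$, over $i\le j$ in $I$. It depends only on the square $I\times I$ and increases with $I$. Put $\Gamma_r=\Gamma_{(0,r]}$.

Switching on the defect in the rows $I$ raises *any* passage time by at most $\Gamma_I$. To see this, replace the piece of a path between its first and last defect site in $I$ by an optimal piece of the homogeneous model. In particular, $\Gamma$ is subadditive over adjacent intervals.

The core of the paper is the following estimate, in which $\Lambda=\ln^2(1/\kappa)$.

**Proposition.** *There is an absolute constant $k_1$ such that, for small $\kappa$,*
$$E\,\Gamma_r\le\kappa\Lambda^{k_1}r^{1/3}$$
*for every power of two $r$ with $\ln r\le1/(\kappa\Lambda^{k_1})$.*

### 2.2 Conventions

Constants $c,C$ may depend on $p$, and $\kappa$ is always small. We write $Y\lesssim Y'$ if $Y\le\Lambda^{C}Y'$ with an absolute exponent. Lengths are rounded to integers without comment. The symbol $\|Y\|$ denotes the exponential Orlicz norm, so that $P(|Y|>y\|Y\|)\le2e^{-y}$.

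An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(\kappa^q)$ for every $q$, uniformly in the scales involved. A failure probability $e^{-c\Lambda}$ is an example. We may intersect $\kappa^{-C}$ such events.

## 3 Some facts about the homogeneous road

### 3.1 Profiles

*Level* $t$ lies between rows $t$ and $t+1$. A path crossing it in column $x$ has *position* $z=x-t$. Let $T(z,t;z',t')$ be the maximal weight of a path from the site $(z+t,t+1)$ to the site $(z'+t',t')$, or $-\infty$ if there is none.

A *profile* is a function of the position. Profiles evolve forward and backward by
$$f_{t'}(z')=\max_z[f_t(z)+T(z,t;z',t')],\qquad g_t(z)=\max_{z'}[T(z,t;z',t')+g_{t'}(z')].$$
A rotation of the lattice by $180^\circ$ exchanges the two evolutions, so each statement below has a mirror version. We write $\nabla f(z)=f(z)-f(z-1)$.

Exchanging the tails of two crossing paths shows that the leftmost and rightmost maximizers are nondecreasing in the position. It also gives the *crossing rule*. If $z<\tilde z$, and some maximizer for $h_t(z)$ is at or to the right of some maximizer for $g_t(\tilde z)$, then
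$$g_t(\tilde z)-g_t(z)\le h_t(\tilde z)-h_t(z).\tag{5}$$
The same rule holds for forward evolutions.

For $|\theta|\le a/4$, a *forward $\theta$-walk* is a profile for which the variables $\nabla f(z)+m(a)$ are independent with law $\nu_{a-\theta}$. A *backward $\theta$-walk* is $z\mapsto f(-z)$, with $f$ a forward $(-\theta)$-walk. In both cases the drift has the sign and the order of $\theta$. Walks are always independent of the rows through which they evolve.

We use four known results, valid for both types of weights.

**(F1)** $P(T(z,0;z,s)\le-ys^{1/3})\le Ce^{-cy}$ for $s\ge1$ and $y\ge0$. This is a weak form of [14, Thm. 1.1] and [15, Thm. 2]. The restriction on $y$ in [14] is harmless because $T\ge-Cs$.

**(F2)** A forward $\theta$-walk remains one under the evolution. Viewed as a function on lattice sites, the evolution has independent increments along every down-right path. Before centring, their laws are $\nu_{a-\theta}$ on horizontal edges and $\nu_{a+\theta}$ on vertical edges [16,17].

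**(F3)** Let $A_z\sim\nu_b$ and $B_z\sim\nu_{b'}$ be independent, with $b<b'$. Define the stationary queue
$$Q_z=B_z+(Q_{z-1}-A_z)^+,\qquad D_z=B_z+(A_z-Q_{z-1})^+,\qquad \check D_z=\min(A_z,Q_{z-1}).$$
Then $(D,\check D)$ has the law of $(A,B)$. Moreover $Q_u\sim\nu_{b'-b}$ is independent of $(D_z)_{z\le u}$. This is Burke's theorem [17,18].

**(F4)** The map $D(A,B)$ is increasing in $A$ and satisfies the deterministic identity [18]
$$D(D(A,B),\omega)=D\big(D(A,\check D(B,\omega)),\,D(B,\omega)\big).$$

Up to a shift, a row with weights $\omega$ acts on uncentred increments as $D(\cdot,\omega)$. Hence the evolution preserves inequalities between increments.

A *$\theta$-pair* $(f^-,f^+)$ consists of the walks with uncentred increments $B$ and $D(A,B)$, where $b=a-\theta$ and $b'=a+\theta$. By (F3) and (F4), a pair remains a pair when both members evolve through the same rows. Backward pairs are defined by $g^\pm(z)=f^\mp(-z)$. Pairs of either kind have three properties (cf. [11]), for $u<v$:

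**(P1)** $\nabla f^-\le\nabla f^+$.

**(P2)** The three families $(\nabla f^+(z))_{z\le u}$, $(\nabla f^\pm(z))_{u<z\le v}$ and $(\nabla f^-(z))_{z>v}$ are independent.

**(P3)** The probability that $\nabla f^+\ne\nabla f^-$ somewhere in $(u,v]$ is at most $C\theta\sqrt{v-u}$.

The first two follow directly from (F3). For the third, a first discrepancy at $z$ requires $Q_u<A_z+\sum_{u<y<z}(A_y-B_y)$. The maximum of the right side over $z\le v$ has mean at most $C(\sqrt{v-u}+\theta(v-u))$. It is independent of $Q_u\sim\nu_{2\theta}$. This proves (P3) when $\theta\sqrt{v-u}\le1$, and otherwise (P3) is trivial.

### 3.2 Random walks

Consider a walk $\Sigma$ from 0 whose steps are a $\nu_{a+\lambda}$ variable minus an independent $\nu_{a-\lambda}$ variable. Let $\pi_\lambda(y)=P(\sup\Sigma\le y)$. The process $e^{2\lambda\Sigma}$ is a martingale, and the overshoot over $y$ is memoryless. Optional stopping gives
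$$\pi_\lambda(y)=1-e^{-2\lambda y}(1+O(\lambda)),\qquad y\ge0.\tag{6}$$

For any walk with independent steps that are stochastically at least as large,
$$P\Big(\max_{i\le n}\Sigma_i\le y\Big)\le C(1+y)(\lambda+n^{-1/2}).\tag{7}$$
Indeed, we may assume that $\lambda'=\lambda+n^{-1/2}$ is small and pass to the walk with parameter $\lambda'$. By Harris' inequality, $\pi_{\lambda'}(y)$ is at least the left side of (7) times $P(\Sigma_n\le-\sqrt n)\,\pi_{\lambda'}(\sqrt n)\ge c$. Now apply (6).

A profile is *regular at scale $s$* on an interval $\mathcal I$ if
$$|g(z')-g(z)|\le\Lambda\big(s^{1/3}+|z'-z|s^{-1/3}\big)\qquad\text{for } z\in\mathcal I,\ z'\in\mathbb Z.$$
Suppose $|\mathcal I|\le\kappa^{-C}s^{2/3}$ and $|\theta|\le s^{-1/3}$. Exponential maximal inequalities, applied on a grid of spacing $s^{2/3}$, show that a $\theta$-walk is regular w.o.p., even with $\Lambda/2$ in place of $\Lambda$. The same then holds for every profile whose increments lie between those of two such walks.

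### 3.3 Optimal paths

**Lemma 1.** *For an evolving $\theta$-walk, $H=f_s(z)-f_0(z)$ satisfies*
$$\|H\|\le C(s^{1/3}+\theta^2s),\qquad P(H\le c\theta^2s)\le Ce^{-c|\theta|^3s}.$$

*Proof.* Let $G(\theta_1,\theta_2)$ be the centred passage time across an $s\times s$ square with boundary weights $\nu_{a-\theta_1}$ at the bottom and $\nu_{a+\theta_2}$ on the left. According to the first step of the path, $G=\max(G_h(\theta_1),G_v(\theta_2))$. By (F2), $H$ has the law of $G(\theta,\theta)$.

We use the identity of [19]:
$$\ln E\,e^{(\theta_2-\theta_1)G(\theta_1,\theta_2)}=s\int_{\theta_1}^{\theta_2}[m(a-u)+m(a+u)-2m(a)]\,du.\tag{8}$$
To derive it, note that $G(\theta_2,\theta_2)$ minus the sum of the bottom weights is a sum of $s$ independent vertical increments. Take the exponential moment of this difference with parameter $\theta_2-\theta_1$, and absorb the factor containing the bottom weights into their law. The integrand in (8) lies between $cu^2$ and $Cu^2$ for $|u|\le a/2$.

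For $0<\eta\le a/4$, apply (8) to $(\theta,\theta+\eta)$ and to $(\theta-\eta,\theta)$. This gives
$$\max\big(E\,e^{\eta G_h(\theta)},\,E\,e^{\eta G_v(\theta)}\big)\le e^{Cs\eta(\theta^2+\eta^2)}.\tag{9}$$
The choice $\eta=as^{-1/3}/4$ bounds the upper tail of $H$. The lower tail follows from $H\ge T(z,0;z,s)$ and (F1).

Now let $\theta>0$. By (8), $G(\theta,0)>c\theta^2s$ except with probability $e^{-c\theta^3s}$. By (9), with $\eta$ a small multiple of $\theta$, $G_v(0)$ stays below this value except with probability $e^{-c'\theta^3s}$. Hence $G_h(\theta)$ exceeds it. The case $\theta<0$ is symmetric. ∎

**Lemma 2.** *Let $s\ge\Lambda^{40}$, $\sigma=s^{1/3}$ and $|\mathcal I|\le\kappa^{-C}\sigma^2$. The following hold w.o.p.*

*(a) If $0\le t<t'\le s$ and $z$ or $z'$ lies in $\mathcal I$, then $T(z,t;z',t')\le C\Lambda^5\sigma-c\Lambda^2|z'-z|/\sigma$.*

*(b) For every profile $g_s$ regular at scale $s$ on $\mathcal I$, and every $z\in\mathcal I$, we have $|g_0(z)-g_s(z)|\le\Lambda^6\sigma$. All maximizers for $g_0(z)$ lie within $\Lambda^4\sigma^2$ of $z$.*

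*(c) Let $h$ be an evolving backward $(\pm\mu)$-walk with $\mu=\Lambda^{12}/\sigma$, and fix $z$. For $s/\Lambda^6\le t\le s$, all maximizers of $T(z,0;z',t)+h_t(z')$ satisfy $\pm(z'-z)\ge\Lambda^5\sigma^2$.*

*Proof.* We begin with a bound valid for every $s\ge1$. Let $f$ be an evolving $\theta$-walk with drift $\alpha$ and $|\theta|\le\Lambda^2/\sigma$, and fix $z_0$. W.o.p., for all $z$ and all $t,t'\in[0,s]$,
$$|f_t(z)-f_{t'}(z_0)-\alpha(z-z_0)|\le\Lambda^5\sigma+\Lambda|z-z_0|/\sigma.\tag{10}$$

Indeed, by (F2) and Lemma 1, the increments of $f_t(z)-\alpha z$ have norm at most $C(|z-z'|^{1/2}+\Lambda^4|t-t'|^{1/3})$. By dyadic chaining, the maximum of the left side of (10) over $i\sigma^2\le|z-z_0|\le(i+1)\sigma^2$ has norm at most $C(\Lambda^4+\sqrt i)\sigma$. So (10) fails with probability at most
$$\sum_{i\ge0}2\exp\Big[-c\,\frac{\Lambda^5+\Lambda i}{\Lambda^4+\sqrt i}\Big]\le C\Lambda^6e^{-c\Lambda}.$$
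We use (10) for all $z_0$ in a grid of spacing $\sigma^2$ in $\mathcal I$.

(a) We always have $T(z,t;z',t')\le f_{t'}(z')-f_t(z)$. Apply (10) with $|\theta|=\Lambda^2/\sigma$ and the sign of $\theta$ opposite to that of $z'-z$.

(b) By (a) and regularity,
$$T(z,0;z',s)+g_s(z')-g_s(z)\le C\Lambda^5\sigma-c\Lambda^2|z'-z|/\sigma.\tag{11}$$
First let $g_s$ be a 0-walk. By (10), the maximum of the left side is at least $-C\Lambda^5\sigma$. So there is a $z'$ within $C\Lambda^3\sigma^2$ of $z$ with $T(z,0;z',s)\ge-C\Lambda^5\sigma$. For any regular profile, this $z'$ gives $g_0(z)-g_s(z)\ge-C\Lambda^5\sigma$. Both claims now follow from (11).

(c) Take the plus sign. Let $s'=\lfloor s/\Lambda^{30}\rfloor$, and let $t'$ be the largest multiple of $s'$ not exceeding $t$. Lemma 1 gives $h_0(z)-h_{t'}(z)\ge c\Lambda^{18}\sigma$ w.o.p., for all such $t'$.

Apply (10) at scale $s'$, where the drift dominates the last term. For all $z'<z+\Lambda^5\sigma^2$ it gives $h_t(z')-h_{t'}(z)\le C\Lambda^{17}\sigma$. By (a), such a $z'$ cannot be a maximizer. The minus sign is treated in the same way. ∎

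## 4 Renormalization of the defect strength

In Secs. 4.1–4.3, $r\ge\Lambda^{40}$ is a power of two and $\sigma=r^{1/3}$. We assume $\Lambda\kappa\le\delta\le1/\Lambda$, $\kappa^5\le\lambda\sigma\le1$, and the induction hypothesis
$$E\,\Gamma_s\le\delta s^{1/3}\qquad\text{for all powers of two }s\le r.\tag{12}$$

**Lemma 3.** *For these $s$, $\Gamma_s\le\Lambda\delta s^{1/3}$ w.o.p., and $E\,\Gamma_s^2\le C\delta^2s^{2/3}$.*

*Proof.* Go through the rows in order, and end a piece as soon as its $\Gamma$ exceeds $2\delta s^{1/3}$. Each piece uses fresh weights and, by (12), is completed with probability at most $1/2$. So the number $n$ of completed pieces satisfies $P(n\ge i)\le2^{-i}$.

By subadditivity, $\Gamma_s\le(n+1)(2\delta s^{1/3}+\zeta)$, where $\zeta$ is the largest increase of a single weight. Since $\|\zeta\|\le C\kappa\ln(2s)\le C\delta s^{1/3}/\Lambda$, both claims follow. ∎

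Exceptional events therefore contribute only $O(\kappa^q\sigma)$ to the mean gains below. We absorb these contributions into the error terms.

### 4.1 The effective strength

For profiles $f$ at level 0 and $g$ at level $r$, put
$$V(f,g)=\sup_{z,z'}[f(z)+T(z,0;z',r)+g(z')].$$
Let $V^\kappa$ be the same quantity with the defect. The *gain* $\Delta(f,g)=V^\kappa(f,g)-V(f,g)$ lies in $[0,\Gamma_r]$. It is unchanged when constants are added to $f$ or $g$.

Take a forward $\lambda$-pair $f^\pm$ at level 0 and a backward $\lambda$-pair $g^\pm$ at level $r$. They are independent of each other and of the rows $(0,r]$, and normalized to vanish at 0. By (P1) and (P2), the *tents*
$$\hat f=\min(f^+,f^-),\qquad\hat g=\min(g^+,g^-)$$
have independent increments and drift downward on both sides of 0. The *effective strength* is
$$U(r,\lambda)=\frac{E\,\Delta(\hat f,\hat g)}{\lambda^2r}.\tag{13}$$
The normalization reflects that a given site near the diagonal is on an optimal path with probability of order $\lambda^2$.

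Put $W=\Lambda^4\sigma^2$ and $\ell=\Lambda^8\lambda^{-2}$. Call $(f,g)$ *admissible* if $V(f,g)<\infty$ and, after normalization at 0,

- $f\le\max(f^+,f^-)$ and $g\le\max(g^+,g^-)$ everywhere;
- $f\ge\hat f$ and $g\ge\hat g$ on $[-\ell,\ell]$.

Let $\hat g_t$ and $g_t^\pm$ denote evolutions without the defect. Then $\nabla g_t^-\le\nabla\hat g_t\le\nabla g_t^+$. Define
$$F=\hat f+\hat g_0,\qquad\tilde F=\hat f+\hat g.$$
By Lemma 2(b), $|F-\tilde F|\le\Lambda^6\sigma$ on $[-\ell,\ell]$ w.o.p.

Let $\mathcal O$ be the event that $\tilde F(\pm z)-\tilde F(\pm W)\le3\Lambda^6\sigma$ for all $z\ge W$ and both signs. By (6), $P(\mathcal O)\lesssim(\lambda\sigma)^2$.

**Lemma 4.** *W.o.p. the following hold for all admissible $(f,g)$ and all functions $0\le\phi\le\sigma$.*

*(a) $V(f+\phi,g)\ge V(\hat f+\phi,\hat g)$.*

*(b) If $\Delta(f+\phi,g)>0$, every optimal path for $V^\kappa(f+\phi,g)$ has both ends in $[-W,W]$. In this case $\sup\tilde F\le2\Lambda^6\sigma$, and $\mathcal O$ occurs.*

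*Proof.* (a) We have $\hat g_0\le\min(g_0^+,g_0^-)$, and $g_0^\pm(0)\le\Lambda\sigma$ by Lemma 1. On each half-line, $F-\Lambda\sigma$ and $\tilde F$ are thus bounded above by walks with outward drift at most $-c\lambda$. W.o.p., $F$ and $\tilde F$ are below $-\Lambda^7\sigma$ for $|z|\ge\ell/2$, whereas $F(0)\ge-\Lambda\sigma$ by (F1).

An optimal path for $V(\hat f+\phi,\hat g)$ therefore starts in $[-\ell/2,\ell/2]$. By Lemma 2(b) it ends in $[-\ell,\ell]$. There $f\ge\hat f$ and $g\ge\hat g$.

(b) Consider a path from $z$ to $z'$ that visits the defect. Remove the defect at a cost of at most $\Gamma_r\le\sigma$, as in Sec. 2.1. Then split the path at a diagonal site and apply Lemma 2(a) to both parts. Since the pairs are regular, the value of the path, including $f+\phi$ and $g$, is at most
$$C\Lambda^5\sigma-c\Lambda^2(|z|+|z'|)/\sigma.\tag{14}$$

If the gain is positive, every optimal path visits the defect. Its value is at least $-\Lambda\sigma$, so $|z|+|z'|\le W$. Moreover (a) and (14) give $\max F\le C\Lambda^5\sigma$, hence $\sup\tilde F\le2\Lambda^6\sigma$. Regularity gives $|\tilde F(\pm W)|\le C\Lambda^5\sigma$, so $\mathcal O$ occurs. ∎

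### 4.2 Interaction between different parts of the defect

The defect in earlier rows changes the incoming profile by a bounded function $\phi$. The next lemma shows that this affects the mean gain only at second order.

**Lemma 5.** *Let $\Lambda\delta\sigma+\Lambda^{14}\le\gamma\le\sigma/20$. There is a random variable $X\ge0$ such that, w.o.p., $\Delta(f+\phi,g)\le X$ for all admissible $(f,g)$ and all $0\le\phi\le\gamma$, and*
$$\frac{EX}{\lambda^2r}-U(r,\lambda)\lesssim\delta\Big(\lambda\sigma+\frac\gamma\sigma\Big).\tag{15}$$

*Proof.* *Step 1: Reduction to the tents.* Let $\mathcal D$ be the event that one of the two pairs has a discrepancy in $(-W,W]$. By (P2), $\mathcal D$ is independent of $\mathcal O$. Thus (P3) gives $P(\mathcal D\cap\mathcal O)\lesssim(\lambda\sigma)^3$. On $\mathcal D$ we bound the gain by $\Lambda\delta\sigma\mathbf 1_{\mathcal O}$.

Outside $\mathcal D$ we have $f=\hat f$ and $g=\hat g$ on $[-W,W]$. Lemma 4 then gives $\Delta(f+\phi,g)\le\Delta(\hat f+\phi,\hat g)$. We may assume that the latter gain is positive, so that $\mathcal O$ occurs.

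*Step 2: Reduction to near ties.* Let $\hat g_0+\psi$ be the evolution of $\hat g$ with the defect. Then $0\le\psi\le\Gamma_r\le\gamma$. Let $x$ maximize $F$, and let $y$ maximize $F+\phi+\psi$. Since $\max(F+\phi)\ge(F+\phi)(y)$ and $\max(F+\psi)\ge(F+\psi)(x)$,
$$\Delta(\hat f+\phi,\hat g)-\Delta(\hat f,\hat g)\le\psi(y)-\psi(x).$$
Both points belong to $\mathcal N=\{F\ge\max F-2\gamma\}$, and $|y|\le W$.

Define $\psi_s$ like $\psi$, but with the defect only in the rows $(s,r]$. Then $0\le\psi-\psi_s\le\Gamma_s$. Let $\mathcal E_s$ be the event that $\psi_s(x)\ne\psi_s(y)$ for some $x,y\in\mathcal N$ with $|y|\le W$. Outside $\mathcal E_s$ we have $\psi(y)-\psi(x)\le\Gamma_s$. The event $\mathcal E_r$ is empty.

Let $s_0$ be the first power of two above $(10\gamma)^3$. We use the first power of two $s\ge s_0$ for which $\mathcal E_s$ fails. By Lemma 3 we may take
$$X=\Delta(\hat f,\hat g)+\Lambda\delta\Big[\sigma\mathbf 1_{\mathcal D\cap\mathcal O}+s_0^{1/3}\mathbf 1_{\mathcal O}+\sum_{s_0\le s<r}(2s)^{1/3}\mathbf 1_{\mathcal E_s}\Big].$$
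The sum runs over powers of two. It has at most $\Lambda$ terms, because $\gamma\ge\kappa\sigma$. It remains to prove
$$P(\mathcal E_s)\lesssim(\lambda\sigma)^2\,\gamma s^{-1/3}.\tag{16}$$

*Step 3: An auxiliary pair.* Put $w=s^{2/3}$ and $\mu=\Lambda^{12}s^{-1/3}$. Place an independent backward $\mu$-pair $h^\pm$ at level $s$ and evolve it to level 0. The objects $\hat f$, $h_0^\pm$ and $g_s^\pm$ are independent, since they involve independent inputs and disjoint rows.

All lengths used below lie between $\gamma^2$ and $\ell\le\kappa^{-C}\gamma^2$. Regularity and Lemma 2 may thus be used throughout $[-\ell,\ell]$.

Both $\hat g_0$ and $\hat g_0+\psi_s$ evolve from regular profiles at level $s$, through rows without the defect. We apply Lemma 2(b), Lemma 2(c) on a grid of spacing $w$, and the crossing rule (5). W.o.p., on $[-\ell,\ell]$,
$$\nabla h_0^-\le\nabla\hat g_0\le\nabla h_0^+,\qquad\nabla h_0^-\le\nabla(\hat g_0+\psi_s)\le\nabla h_0^+.\tag{17}$$

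*Step 4: Consequences of a near tie.* Let $x,y$ realize $\mathcal E_s$. Consider the lengths $d_0=\lceil\gamma^2\rceil,\,2d_0,\,4d_0,\dots,d_1$, where $d_1$ is the last one below $w/20$. Choose the largest of them with $2d\le|x-y|$, or $d=d_0$ if there is none.

We can choose $u\in d\mathbb Z$ with $|u-y|\le2d$ so that $[u,u+d]$ lies between $x$ and $y$ if $d>d_0$. If $d<d_1$, both points lie in $[u-6d,u+6d]$.

Say that a function *rises by at most $v$* along a directed interval if it never exceeds its initial value there by more than $v$. Apart from an exceptional event, the following four events occur.

(i) If $d>d_0$, then $\big|\max_{z\le u}F-\max_{z\ge u+d}F\big|\le2\gamma$.

(ii) If $d<d_1$, the pair $h_0^\pm$ has a discrepancy in $(u-6d,u+6d]$.

(iii) For both signs, $\hat f+h_0^\mp$ rises by at most $\Lambda^2\sqrt d$ from $u\pm6d$ to $u\pm w$.

(iv) For both signs, $\hat f+g_s^\mp$ rises by at most $\Lambda^7\sqrt w$ from $u\pm w$ to $u\pm(w+\lambda^{-2})$.

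Event (i) holds because $x,y\in\mathcal N$. Event (ii) follows from (17), because $\psi_s(x)\neq\psi_s(y)$.

For (iii), use $F\le F(y)+2\gamma$ and regularity at scale $d^{3/2}$. These show that $F$ rises by at most $C\Lambda\sqrt d$ outward from $u\pm6d$. By (17), the walks in (iii) rise no more than $F$ does.

Likewise, $F$ rises by at most $C\Lambda\sqrt w$ outward from $u\pm w$. Replacing $\hat g_0$ by $\hat g_s$ costs at most $2\Lambda^6\sqrt w$, by Lemma 2(b). Then $\nabla g_s^-\le\nabla\hat g_s\le\nabla g_s^+$ gives (iv).

*Step 5: Probabilities.* Fix $d$ and $u$. Condition on everything except the increments of $\hat f$ in $(u,u+d]$, which do not enter (ii)–(iv). Event (i) confines their sum to an interval of length $4\gamma$. By the Kolmogorov–Rogozin inequality, its conditional probability is at most $C\gamma/\sqrt d$. This bound is trivially true for $d=d_0$.

By (P2) and Step 3, event (ii) and the four one-sided events in (iii) and (iv) are independent.

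- Event (ii) has probability $\lesssim\sqrt{d/w}$ by (P3). This bound is trivially true for $d=d_1$.
- Each half of (iii) has probability $\lesssim\sqrt{d/w}$ by (7).
- Each half of (iv) has probability $\lesssim\lambda\sqrt w$ by (7).

The joint probability is therefore
$$\lesssim\frac\gamma{\sqrt d}\Big(\frac dw\Big)^{3/2}\lambda^2w=\frac{\lambda^2\gamma d}{\sqrt w}.$$
There are at most $CW/d$ values of $u$ and at most $\Lambda$ values of $d$. Summing gives (16). ∎

Now consider $2r$ rows with tents at levels 0 and $2r$. Switch on the defect first in the lower half and then in the upper half.

In the lower half, the outgoing profile is an evolved tent. Its increments lie between those of the evolved pair, so the profiles are admissible. In the upper half the same is true of the incoming profile, up to a function $0\le\phi\le\Gamma_r$. In each half, the two pairs are independent of each other and of the rows between them.

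Apply Lemma 5 to both halves with $\gamma=\Lambda\delta\sigma+\Lambda^{14}$. Provided $\gamma\le\sigma/20$, we obtain
$$U(2r,\lambda)-U(r,\lambda)\lesssim\delta\,(\delta+\lambda\sigma+\sigma^{-1}).\tag{18}$$
No factor multiplies $U(r,\lambda)$ here. This allows us to iterate over almost $1/\delta$ scales.

### 4.3 Changing the slope of the tents

As $r$ grows, $\lambda$ has to be reduced. The cost is small.

**Lemma 6.** *If $\lambda\sigma$ and $\lambda'\sigma$ lie in $[\kappa^5,\kappa^4]$, then $|U(r,\lambda)-U(r,\lambda')|\lesssim\delta\kappa$.*

*Proof.* Put $n=\sigma^2/\kappa^2$, $\eta=\Lambda^7\sigma$ and $S=\sup_{|z|\ge n}\tilde F(z)$. Let $Y$ be the gain when both tents are set to $-\infty$ outside $[-n,n]$. W.o.p.,
$$Y\mathbf 1_{S\le-\eta}\le\Delta(\hat f,\hat g)\le Y\mathbf 1_{S\le\eta}.\tag{19}$$
The upper bound follows from Lemma 4(b), since the truncation can only lower $V$.

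For the lower bound, a maximizer $x$ of $F$ has $\tilde F(x)\ge-2\Lambda^6\sigma$. By regularity, $\tilde F>-\eta$ on $[x-W,x+W]$. If $S\le-\eta$, this interval lies in $[-n,n]$. By Lemma 2(b), the truncation then leaves $V$ unchanged, and it can only lower $V^\kappa$.

If $Y>0$, then (14) and Lemma 2(b) give $\tilde F\le\eta$ on $[-n/2,n/2]$. By (7) this has probability $\lesssim\kappa^2$. Hence $EY\lesssim\delta\sigma\kappa^2$.

Condition on the rows and on the tents in $[-n,n]$. W.o.p. $|\tilde F(\pm n)|\le\Lambda\sqrt n$. By (6), the conditional probability of $S\le\pm\eta$ is then
$$\pi_\lambda(\pm\eta-\tilde F(n))\,\pi_\lambda(\pm\eta-\tilde F(-n))=4\lambda^2\big[\Pi+O(\Lambda\eta\sqrt n)\big],$$
where $\Pi=(-\tilde F(n))^+(-\tilde F(-n))^+$. Together with (19), this gives
$$\big|U(r,\lambda)-4E_\lambda[Y\Pi]/r\big|\lesssim\delta\kappa.$$

The last expectation depends on $\lambda$ only through the law of $4n$ independent increments. The density of this law with respect to the law at $\lambda=0$ differs from 1 by at most $C\lambda\sqrt n\le C\kappa^3$ in $L^2$. Also $E_0(Y\Pi)^2\le E\,\Gamma_r^2\;E_0\Pi^2\le C(\delta\sigma n)^2$. By the Cauchy–Schwarz inequality, $|E_\lambda[Y\Pi]-E_0[Y\Pi]|\le C\delta\kappa r$. The same estimates hold for $\lambda'$. ∎

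### 4.4 Proof of the Proposition

Let $K$ be the power of two in $[\Lambda^{k_0},2\Lambda^{k_0})$, with $k_0\ge50$ to be chosen, and put $\delta=\kappa K^2$. The exponents hidden in $\lesssim$ do not depend on $k_0$. We prove by induction that
$$E\,\Gamma_R\le\delta R^{1/3}\qquad\text{for powers of two $R$ with }\ln R\le1/(\delta K).\tag{20}$$

For $R\le K^2$ this follows from $E\,\Gamma_R\le C\kappa R$. Let $R>K^2$, assume (20) for smaller powers of two, and put
$$r=R/K,\qquad\lambda=\Lambda^{12}R^{-1/3}.$$

*Step 1: The effective strength stays small.* For powers of two $s\in[K,r]$, let $\lambda_s=\max(\lambda,\kappa^4s^{-1/3})$. Then $\lambda_r=\lambda$.

At scale $K$ we have $\Gamma_K\le\Lambda\kappa K$ w.o.p. Lemma 4(b) and the bound on $P(\mathcal O)$ give $U(K,\lambda_K)\lesssim\kappa K=\delta/K$.

Pass from $(s,\lambda_s)$ to $(s,\lambda_{2s})$ by Lemma 6, unless the two slopes coincide. Then pass to $(2s,\lambda_{2s})$ by (18). The terms $\lambda s^{1/3}$ and $s^{-1/3}$ form geometric series, so
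$$U(r,\lambda)\lesssim\frac\delta K+\delta\big(\delta\ln R+\lambda r^{1/3}+K^{-1/3}\big)\lesssim\delta K^{-1/3}.\tag{21}$$

*Step 2: The effective strength controls $\Gamma_R$.* By subadditivity and Lemma 3, $\Gamma_R\le2\Lambda\delta R^{1/3}$ w.o.p.

Divide $(0,R]$ into $K$ *blocks* of $r$ rows. Group these into *sections* of $R'$ rows, where $R'$ is the power of two in $[R/\Lambda^6,2R/\Lambda^6)$. W.o.p. every section has $\Gamma\le2\delta R^{1/3}/\Lambda$.

Start a forward $\lambda$-pair at level $-R$ and an independent backward $\lambda$-pair at level $2R$. Evolve both without the defect. This provides each block with two pairs as in Sec. 4.1, and hence with a variable $X$ from Lemma 5. We take $\gamma=2\Lambda\delta R^{1/3}+\Lambda^{14}$. For small $\kappa$ we have $\gamma/r^{1/3}\le2\Lambda^{14}K^{-1/3}\le1/20$.

Consider the passage time from $(i,i)$ to $(j,j)$, which is $T(1,i-1;0,j)$. Set aside the first two and the last two sections that meet $[i,j]$. Switch on the defect in the blocks between them one at a time, from the bottom up. The increase due to the block $(t,t+r]$ is its gain $\Delta(f+\phi,g)$, where
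$$f=T(1,i-1;\cdot\,,t),\qquad g=T(\cdot\,,t+r;0,j),\qquad0\le\phi\le\Gamma_R\le\gamma.$$

We claim that w.o.p. these profiles are admissible, simultaneously for all $i,j$. The distance $t-(i-1)$ lies in $[R/\Lambda^6,R]$, and $\ell\le R^{2/3}$. Apply the mirror version of Lemma 2(c) at scale $R$ to $z=\mp\ell$, and use monotonicity of maximizers. For every $|z|\le\ell$, the value $f_t^+(z)$ then has a maximizer at level $i-1$ to the right of position 1, and $f_t^-(z)$ has one to the left. The crossing rule, applied to the positions 0 and $z$, gives both inequalities required of $f$. The argument for $g$ is the same.

Finally switch on the defect in the at most four sections set aside. We obtain, w.o.p.,
$$\Gamma_R\le8\delta R^{1/3}/\Lambda+\sum_{\text{blocks}}X.$$
Since $K\lambda^2r=\Lambda^{24}R^{1/3}$, the bounds (15) and (21) give
$$E\,\Gamma_R\le\delta R^{1/3}\big(9/\Lambda+\Lambda^{C_0}K^{-1/3}\big),$$
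with an absolute constant $C_0$. The choice $k_0=\max(50,3C_0+3)$ closes the induction. The Proposition follows with $k_1=3k_0+1$. ∎

## 5 Effects of defects and ramps

We first reduce a general defect to the standard one. By (4), departure times are increasing convex functions of the independent waiting times. Monotonicity already gives the lower bounds in (2) and (3).

For the automaton and $y\ge0$, put
$$\Psi_p(y)=E(\tau-y)^+=\int_y^\infty p^{\lfloor v\rfloor}dv.$$
Then $\partial_p\ln\Psi_p\le C(1+y)$ and $\partial_y\ln\Psi_p\le-(1-p)$. For a suitable $C_1$ and small $\epsilon$, it follows that
$$\Psi_{p+\epsilon_j}(y)\le(1+C_1\epsilon_j)\,\Psi_p\Big(\frac y{1+C_1\epsilon_j}\Big)=E\big((1+C_1\epsilon_j)\tau-y\big)^+.$$
So a waiting time in cell $j$ is dominated, in the increasing convex order, by $\tau+C_1\epsilon_j(1+\omega)$. In continuous time this holds pointwise, since $\omega/(1-\epsilon_j)\le\omega+2\epsilon_j\omega$. Making these replacements one at a time can only increase mean departure times.

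Put $\kappa=C_1\epsilon$. The new array of weights is a convex combination, with coefficients $\epsilon_j/\epsilon$, of arrays with a standard defect in the single cell $j$. By convexity it suffices to bound the growth rate of the mean departure times for one standard defect. This rate does not depend on the cell at which departures are counted.

### 5.1 Defects in periodic systems

On the ring, the sites $(x,t)$ and $(x-L+N,\,t+N)$ are identified. The departures from the defect cell are represented by the sites $(n,n)$, and every path visits them in increasing order of $n$. A path from $(n,n)$ to a nontrivial translate of $(n',n')$ requires $n'-n\ge\min(N,L-N)$.

Let $r\le\min(N,L-N)$, and divide the departures into groups of $r$. Between its first and last visit to a group, a path stays in one $r\times r$ square, whose weights are independent. The replacement argument of Sec. 2.1 thus applies to each group. The defect delays the $n$-th departure by at most $\lceil n/r\rceil E\,\Gamma_r$ on average. Letting $n\to\infty$ gives
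$$\frac1{J_\epsilon(L,N)}-\frac1{J_0(L,N)}\le\frac{E\,\Gamma_r}r.\tag{22}$$

Take $k=2k_1+1$, and let $r$ be the largest power of two not exceeding $\min(N,L-N,\xi)$. Flows are at most 1, so the Proposition gives (2).

The function (1) has a second derivative bounded above by a negative constant. If the limiting flow with a defect is constant on an interval $(\rho_{low},\rho_{high})$, then (2) forces
$$\rho_{high}-\rho_{low}\le C\xi^{-1/3}.$$
The plateau discussed in [1] is therefore exponentially narrow for a weak defect.

### 5.2 Defects and ramps in open systems

Starting from a jam, the time of the $n$-th departure from cell 0 is the passage time from $(1,1)$ to $(n,n)$. Its growth rate $1/J_{cap}$ exists by superadditivity. The argument leading to (22) now works for every $r$. Taking the largest power of two $r\le\xi$ gives
$$\frac1{J_{cap}}-\frac1{J_{max}}\le\xi^{-2/3}.$$
This proves (3) and completes the proof of the Theorem. ∎

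In continuous time, with a single slow cell, the left side is the quantity that was bounded by $O(\epsilon^q)$ in [9].

Now consider an on-ramp on an otherwise homogeneous infinite road. It inserts cars into empty cells of a bounded region, by any rule. Suppose that the long-time flows $j_{in}$ from the ramp and $j^+$ from upstream exist.

By conservation of cars, the flow through each downstream cell is $j^++j_{in}$. For any fixed $n$, the recursion (4) holds in the $n\times n$ squares along the diagonal of a cell sufficiently far downstream. Each group of $n$ departures from that cell takes at least the passage time across its square. These passage times are independent, with mean $n/J_{max}+o(n)$. Hence $j^+\le J_{max}-j_{in}$.

A defect that is to hold back the main road as strongly as the ramp must have $J_{cap}\le j^+$. By (3), either $\epsilon\ge\epsilon_0$ or $\xi^{-2/3}\ge j_{in}$. For small $j_{in}$ this means
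$$\epsilon\ge\frac c{\ln(1/j_{in})\,[\ln\ln(1/j_{in})]^k}.\tag{23}$$
In this setting no power law can describe the relation between the input rate and the equivalent defect strength.

## 6 Summary and conclusion

For the NaSch model with $v_{max}=1$ and for the continuous-time ASEP, a defect of strength $\epsilon$ lowers the capacity by at most $\exp(-\epsilon^{-1+o(1)})$. This replaces the superpolynomial bound of [9] by one with the power of $\epsilon$ conjectured in [7]. The estimate is uniform in the shape of the defect. It has the finite-size form (2), and it constrains the modelling of ramps by defects through (23).

Three questions remain open. We have not removed the logarithm from the exponent. We prove no matching lower bound, so the conjecture of [7] is established here only from above. Finally, the proof relies on the recursion (4) with $p>0$, and does not cover the parameters $v_{max}=5$, $p=0$ of the ring simulations in [1,2].
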